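\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\cV}{\mathcal{V}}
\newcommand*{\add}{\mathrm{add}}
\newcommand*{\cok}{\mathrm{coker}}
\newcommand*{\End}{\mathrm{End}}
\newcommand*{\Hom}{\mathrm{Hom}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\op}{\mathrm{op}}
\newcommand*{\lmod}{\text{-}\mathrm{mod}}
\newcommand*{\stmod}{\text{-}\underline{\mathrm{mod}}}
\newcommand*{\stGamma}{\underline{\Gamma}}

\newtheorem{theorem}{Theorem}
\newtheorem{prp}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}[prp]{Definition}
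\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{One Argument for Both Quotients of the Submodule Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a self-injective algebra of finite representation type.
By a theorem of Eir\'iksson, the module category of its stable Auslander
algebra arises in two ways as a quotient of the submodule category of
$\Lambda$ by finitely many indecomposable objects.
We give a short proof in which the two equivalences are the cases
$Q=\Lambda$ and $Q=0$ of a single statement about an arbitrary
$\Lambda$-module $Q$. That statement is verified directly from the
definitions.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Throughout, $k$ is a field and $\Lambda$ is a basic finite-dimensional
$k$-algebra of finite representation type. Modules are finite-dimensional
left modules, and $(X,Y)_\Lambda$ abbreviates $\Hom_\Lambda(X,Y)$.
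A full subcategory is called \emph{additive} if it is closed under finite
direct sums and direct summands, and $\add(X)$ is the additive subcategory
generated by $X$. Dividing a category by an additive subcategory $\cK$
means setting to zero the morphisms that factor through an object of $\cK$.

Let $\cM(\Lambda)$ be the category whose objects are the homomorphisms of
$\Lambda$-modules. A morphism from $a\colon A\to B$ to $a'\colon A'\to B'$
is a pair $(u,v)$ of maps $u\colon A\to A'$ and $v\colon B\to B'$ with
$a'u=va$. This is the module category of the algebra $T_2(\Lambda)$ of
upper triangular $2\times2$ matrices over $\Lambda$.
The monomorphisms form the \emph{submodule category}
$\cS(\Lambda)\subseteq\cM(\Lambda)$, and the epimorphisms form a full
subcategory $\cE(\Lambda)$. The functor
\[
 \epsilon\colon\cS(\Lambda)\to\cE(\Lambda),\qquad
 (L\to M)\mapsto(M\to M/L),
\]
is an equivalence, with quasi-inverse given by taking kernels.

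Let $m$ be the number of isomorphism classes of indecomposable
$\Lambda$-modules, and let $E$ be the direct sum of one module from each
class. The \emph{Auslander algebra} $\Gamma\coloneqq\End_\Lambda(E)^{\op}$
acts on each $(E,X)_\Lambda$ by precomposition. If $e\in\Gamma$ is the
projection onto the summand $\Lambda$ of $E$, then
$\stGamma\coloneqq\Gamma/\Gamma e\Gamma$ is the \emph{stable Auslander
algebra}. Starting from
\[
 \alpha\colon\cM(\Lambda)\to\Gamma\lmod,\qquad
 \alpha(a)\coloneqq\cok\,(E,a)_\Lambda,
\]
one obtains two functors $\cS(\Lambda)\to\stGamma\lmod$, namely
\[
 F\coloneqq\stGamma\otimes_\Gamma\alpha(-)
 \qquad\text{and}\qquad
 G\coloneqq\stGamma\otimes_\Gamma\alpha(\epsilon(-)).
\]

A survey of submodule categories can be found in \cite{Kvamme}.
The functor $G$ is due to Auslander and Reiten \cite{AR}, and $F$ to Li and
Zhang \cite{LZ}. Ringel and Zhang \cite{RZ} proved the following theorem
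for $\Lambda=k[x]/\langle x^N\rangle$. The general case is the main result
of Eir\'iksson \cite[Theorem 1]{Eir}.

\begin{restatable}{theorem}{induced}
\label{thm:induced}
Suppose that $\Lambda$ is self-injective. Let $\cU\subseteq\cS(\Lambda)$
be the additive subcategory generated by $(E\xrightarrow{\id}E)$ and the
monomorphisms with projective-injective target, and let
$\cV\coloneqq\add((E\xrightarrow{\id}E)\oplus(0\to E))$. Then:
\begin{enumerate}[$(i)$]
\item $F$ induces an equivalence $\cS(\Lambda)/\cU\to\stGamma\lmod$.
\item $G$ induces an equivalence $\cS(\Lambda)/\cV\to\stGamma\lmod$.
\end{enumerate}
Each of $\cU$ and $\cV$ has exactly $2m$ isomorphism classes of
indecomposable objects.
\end{restatable}

The proof in \cite{Eir} begins with the classical fact that $\alpha$
induces an equivalence
\begin{equation}
\label{eq:classical}
 \cM(\Lambda)/\add((E\xrightarrow{\id}E)\oplus(E\to0))
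 \longrightarrow\Gamma\lmod,
\end{equation}
cf.\ \cite{AR} and \cite[Proposition 3]{RZ}. To reach $(i)$ it goes on to
study the torsionless $\Gamma$-modules, using a recollement and a tilting
and cotilting module from \cite{CS}. Later, Hafezi \cite{Haf} proved a
relative version of $(ii)$, and Asadollahi, Hafezi and Sadeghi \cite{AHS}
proved analogues of both parts for $n$-cluster tilting subcategories,
again with a recollement for $(i)$.

The closest earlier work, and the simplest proof known to us, is that of
Lin \cite{Lin1}, \cite[Section 3]{Lin2}, which applies to exact and
extriangulated categories. Lin first establishes the analogue of
\eqref{eq:classical} and its dual for any additive category, and applies
them to the stable category. Next, the functor from epimorphisms to the
morphism category of the stable category is shown to be full and dense.
The preimages of two ideals under this functor are then determined in two
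separate arguments. One of them gives $(ii)$, and the dual of the other
gives $(i)$.

Our observation is that the first of these stages is enough, provided it
is carried out relative to a module $Q$. The resulting statement,
Proposition \ref{prp:main}, is proved in the same three steps as
\eqref{eq:classical} and at about the same length. For $Q=\Lambda$ it is
precisely $(i)$. For $Q=0$ it is \eqref{eq:classical}, which restricts to
$(ii)$. Thus density, fullness and faithfulness are each checked once for
both functors. The morphism category of the stable category, the second
computation of an ideal and the dualization all disappear, and no
recollement or tilting theory is needed. The individual manipulations are
familiar, and we credit them after the proposition. Our contribution is
the reduction of the whole theorem to this one argument.

For completeness we also prove the comparison of $F$ and $G$ from
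\cite[Theorem 2]{Eir}. Here $\pi\colon\stGamma\lmod\to\stGamma\stmod$ is
the canonical functor to the stable category and $\Omega$ is the syzygy
functor.

\begin{restatable}{theorem}{difference}
\label{thm:difference}
For self-injective $\Lambda$ there is a natural isomorphism
$\pi F\cong\Omega\pi G$.
\end{restatable}

Section \ref{sec:relative} contains the proposition, and Section
\ref{sec:two} contains the proofs of the two theorems. None of the cited
results is used in these proofs. The results of \cite{Eir} on
quasi-hereditary structures are a separate matter and are not treated here.


\section{Relative Submodule Categories}
\label{sec:relative}

In this section $\Lambda$ need not be self-injective. We fix a
$\Lambda$-module $Q$, possibly zero, and write
$R(X,Y)\subseteq(X,Y)_\Lambda$ for the subspace of maps that factor
through an object of $\add(Q)$.

\begin{defn}
A map $a\colon A\to B$ is \emph{$Q$-monic} if every map $A\to Q$ factors
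through $a$. The $Q$-monic maps form an additive subcategory $\cS_Q$ of
$\cM(\Lambda)$. Let $\cK_Q\subseteq\cS_Q$ be the additive subcategory
generated by $(E\xrightarrow{\id}E)$ and the $Q$-monic maps with target in
$\add(Q)$.
\end{defn}

A composite of $Q$-monic maps is $Q$-monic. If $a\colon A\to B$ is
$Q$-monic, then every map from $A$ to an object of $\add(Q)$ factors
through $a$, so
\begin{equation}
\label{eq:extend}
 R(A,Y)=R(B,Y)\,a\qquad\text{for every module }Y.
\end{equation}
Every module $X$ admits a $Q$-monic map $j_X\colon X\to Q^n$: take a basis
of $(X,Q)_\Lambda$ as its components.


\subsection{A Functor to a Quotient of the Auslander Algebra}

The subspace $R(E,E)$ is an ideal of $\Gamma$. We put
\[
 \Gamma_Q\coloneqq\Gamma/R(E,E),\qquad
 H\coloneqq\Gamma_Q\otimes_\Gamma\alpha(-)\colon
 \cM(\Lambda)\to\Gamma_Q\lmod .
\]
Any module $B$ lies in $\add(E)$, so $\id_B=\sum_i x_iy_i$ for some
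$y_i\colon B\to E$ and $x_i\colon E\to B$. Writing $t\in R(E,B)$ as
$\sum_i x_i(y_it)$, we see that the ideal $R(E,E)$ multiplies
$(E,B)_\Lambda$ onto $R(E,B)$. Therefore
\begin{equation}
\label{eq:H}
 H(A\xrightarrow{a}B)=(E,B)_\Lambda\big/\big(a\,(E,A)_\Lambda+R(E,B)\big),
\end{equation}
and $H(u,v)$ is induced by composition with $v$.

\begin{prp}
\label{prp:main}
The functor $H$ induces an equivalence $\cS_Q/\cK_Q\to\Gamma_Q\lmod$.
\end{prp}

\begin{proof}
By \eqref{eq:H}, $H$ vanishes on $\cK_Q$, so the induced functor exists.

\emph{It is dense.}
Let $Y$ be a $\Gamma_Q$-module. A free presentation of $Y$ over $\Gamma$
is given by a matrix of endomorphisms of $E$, that is, by a map
$a\colon A\to B$ between powers of $E$. Then $Y\cong\alpha(a)$, and hence
$Y\cong H(a)$. The map $\binom{a}{j_A}\colon A\to B\oplus Q^n$ is
$Q$-monic. By \eqref{eq:H} it has the same image under $H$ as $a$, because
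$R(E,Q^n)=(E,Q^n)_\Lambda$.

Now fix $a\colon A\to B$ and $a'\colon A'\to B'$ in $\cS_Q$, and put
$J(X)\coloneqq a'\,(X,A')_\Lambda+R(X,B')$, so that
$H(a')=(E,B')_\Lambda/J(E)$. Sending $v\colon X\to B'$ to the homomorphism
$x\mapsto vx+J(E)$ defines a natural map of additive functors of $X$,
\begin{equation}
\label{eq:yoneda}
 (X,B')_\Lambda/J(X)\longrightarrow
 \Hom_\Gamma\big((E,X)_\Lambda,\,H(a')\big).
\end{equation}
For $X=E$ this is the usual bijection $H(a')\to\Hom_\Gamma(\Gamma,H(a'))$.
So it is bijective for every $X$ in $\add(E)=\Lambda\lmod$.

\emph{It is full.}
Let $\phi\colon H(a)\to H(a')$ be a homomorphism. By \eqref{eq:yoneda} for
$X=B$, the composite $(E,B)_\Lambda\to H(a)\to H(a')$ is induced by some
$v\colon B\to B'$. This composite vanishes on $a\,(E,A)_\Lambda$, so
\eqref{eq:yoneda} for $X=A$ gives $va\in J(A)$. By \eqref{eq:extend} we
can write $va=a'u+ta$ with $u\colon A\to A'$ and $t\in R(B,B')$. Then
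$(u,v-t)$ is a morphism $a\to a'$, and $H(u,v-t)=\phi$ since $t\in J(B)$.

\emph{It is faithful.}
Let $(u,v)\colon a\to a'$ satisfy $H(u,v)=0$. Then $v\in J(B)$ by
\eqref{eq:yoneda}. Applying \eqref{eq:extend} to $j_B\colon B\to Q^n$, we
can write $v=a's+wj_B$ with $s\colon B\to A'$ and $w\colon Q^n\to B'$.
Since $a'(u-sa)=(v-a's)a=wj_Ba$, the diagram
\[
\begin{tikzcd}[column sep=5.5em,row sep=2.6em]
 A \ar[r,"{\binom{a}{\id}}"] \ar[d,"a"']
 & B\oplus A \ar[r,"{[\,s,\ u-sa\,]}"] \ar[d,"{\id\oplus j_Ba}"]
 & A' \ar[d,"{a'}"] \\
 B \ar[r,"{\binom{\id}{j_B}}"']
 & B\oplus Q^n \ar[r,"{[\,a's,\ w\,]}"']
 & B'
\end{tikzcd}
\]
commutes. Its rows compose to $u$ and $v$, and its middle column lies in
$\cK_Q$ because $j_Ba$ is $Q$-monic.
\end{proof}

\begin{rem}
For $Q=0$ the proposition is \eqref{eq:classical}, and the proof above is
modelled on the usual proof of that case, cf.\ \cite[Proposition 3]{RZ}
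and \cite[Proposition 2.5]{Eir}. The notion of a $Q$-monic map is standard
in relative homological algebra, and $j_X$ is a left
$\add(Q)$-approximation in the sense of Auslander and Smal{\o} \cite{AS}.
For an injective cogenerator $Q$, adding the component $j_A$ is a
non-minimal form of the construction $\mathrm{Mimo}$ of Ringel and
Schmidmeier \cite{RS}. Correcting a square that commutes only stably, as in
the proof of fullness, is done in \cite{DL} and \cite{Lin2}, where the
latter also contains a factorization of the kind displayed above.
\end{rem}


\section{The Two Functors to the Stable Auslander Algebra}
\label{sec:two}

From here on $\Lambda$ is self-injective. Thus $\add(\Lambda)$ consists of
the projective-injective modules, and every module embeds in one of them.


\subsection{The Equivalences}

We specialize Proposition \ref{prp:main} twice and then count
indecomposable objects.

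\induced*

\begin{proof}
$(i)$ Take $Q=\Lambda$. Every monomorphism is $\Lambda$-monic, as
$\Lambda$ is injective. Conversely, if $a\colon A\to B$ is
$\Lambda$-monic, then an embedding $A\to\Lambda^n$ factors through $a$, so
$a$ is a monomorphism. Hence $\cS_Q=\cS(\Lambda)$ and $\cK_Q=\cU$.
Also $R(E,E)=\Gamma e\Gamma$, so $\Gamma_Q=\stGamma$ and $H$ restricts to
$F$. Proposition \ref{prp:main} is therefore the assertion.

$(ii)$ Take $Q=0$. Then $\cS_0=\cM(\Lambda)$, $H=\alpha$ and
$\cK_0=\add((E\xrightarrow{\id}E)\oplus(E\to0))\subseteq\cE(\Lambda)$.
Since $e\,\alpha(a)\cong\cok\,(\Lambda,a)_\Lambda\cong\cok\,a$, the
$\Gamma$-module $\alpha(a)$ is a $\stGamma$-module if and only if $a$ is
an epimorphism. So the equivalence of Proposition \ref{prp:main} restricts
to an equivalence $\cE(\Lambda)/\cK_0\to\stGamma\lmod$, and
$G\cong\alpha\epsilon$. The assertion follows because the equivalence
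$\epsilon$ takes $\cV$ onto $\cK_0$.

It remains to count, using the Krull--Schmidt theorem in $\cM(\Lambda)$.
The indecomposable objects of $\cV$ are $(X\xrightarrow{\id}X)$ and
$(0\to X)$ with $X$ indecomposable, so there are $2m$ of them.

For $\cU$, let $X\to I(X)$ denote the injective envelope. A monomorphism
$\bigoplus_iX_i\to I$, with the $X_i$ indecomposable and $I$ injective,
extends to a split monomorphism $\bigoplus_iI(X_i)\to I$. It is therefore
the direct sum of the objects $(X_i\to I(X_i))$ and an object $(0\to I')$
with $I'$ injective. For $X$ indecomposable, $(X\to I(X))$ is
indecomposable: in any decomposition one summand has source zero, and its
target is then zero because $X$ is essential in $I(X)$. Consequently each
indecomposable $X$ accounts for exactly two indecomposable objects of
$\cU$. The first is $(X\xrightarrow{\id}X)$. The second is $(X\to I(X))$
if $X$ is not injective, and $(0\to X)$ if it is. These $2m$ objects are
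pairwise non-isomorphic.
\end{proof}

\begin{rem}
It follows that $\cU$ and $\cV$ consist exactly of the objects annihilated
by $F$ and $G$, respectively. Indeed, the identity of such an object
factors through $\cU$, respectively $\cV$, and both subcategories are
closed under direct summands.
\end{rem}


\subsection{Comparison by the Syzygy Functor}

The second theorem needs only the standard fact that the stable
$\Hom$-functor is exact in the middle of a short exact sequence. We
include its proof.

\difference*

\begin{proof}
Let $Q=\Lambda$ and put
\[
 h(X)\coloneqq\stGamma\otimes_\Gamma(E,X)_\Lambda=(E,X)_\Lambda/R(E,X).
\]
This is a projective $\stGamma$-module, since $X\in\add(E)$. For
$f\colon L\to M$ in $\cS(\Lambda)$ write $g\colon M\to N$ for
$\epsilon(f)$. Then $F(f)=\cok\,h(f)$ and $G(f)=\cok\,h(g)$.

We claim that $h(L)\to h(M)\to h(N)$ is exact. The composite is zero.
Suppose that $x\colon E\to M$ satisfies $gx\in R(E,N)$. Maps from
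projective modules lift along $g$, so $gx=gy$ for some $y\in R(E,M)$. Then
$x-y$ factors through $f$, which proves the claim.

We obtain an exact sequence
\[
 0\longrightarrow F(f)\longrightarrow h(N)\longrightarrow G(f)
 \longrightarrow0
\]
that is natural in $f$ and has projective middle term. Hence
$\pi F\cong\Omega\pi G$.
\end{proof}


\end{document}
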